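\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\UU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathrm e}

\begin{document}

\title{Square-root bounds for the recurrence of\\ once-reinforced random walk on $\Z\times\Gamma$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a connected graph with $n$ vertices and maximal degree $\Delta$. We prove that once-reinforced random walk on $\Z\times\Gamma$ is recurrent when the reinforcement satisfies $\delta\ge C\Delta\sqrt n(\log n)^2$. The previous condition, due to Kious, Schapira and Singh, was $\delta\ge Cn^{40}$. We also prove recurrence for $\delta\le c\Delta^{-1/4}(n\log n)^{-1/2}$, which extends Sellke's range $\delta<1/(n-2)$ when $n$ is large. For the ladder of width $n$, only the values of $\delta$ between $n^{-1/2}$ and $n^{1/2}$ remain undecided, up to logarithmic factors. The main tool is a bound on the jumps of a Green potential that holds whatever the order in which edges are discovered.

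MSC 2020 \emph{subject classifications:} 60K35.
\end{abstract}

\section{Introduction}

\subsection{General overview}

In the once-reinforced random walk (ORRW) of Davis \cite{Dav}, the weight of an edge changes from $1$ to $1+\delta$ at its first crossing and is constant afterwards. On trees, the critical value of $\delta$ for recurrence is known \cite{CKS}. Much less is understood on graphs with cycles. For small $\delta$, transience has recently been established on non-amenable graphs \cite{CT} and on $\Z^d$ with $d\ge6$ \cite{EK}. A lower bound on the range in $\Z^d$, valid for all $\delta$, is proved in \cite{BP}.

The simplest infinite graphs with cycles are the cylinders $\Z\times\Gamma$, where $\Gamma$ has a finite number $n$ of vertices. On the ladder of width two the walk is always recurrent \cite{Sel,Ver,HLSX}. On the ladder of width $n\ge 3$, Sellke \cite{Sel} obtained recurrence for $\delta<1/(n-2)$. Vervoort \cite{Ver} proposed an argument for large $\delta$. Kious, Schapira and Singh \cite{KSS} gave a complete proof, for every $\Gamma$, under the condition $\delta\ge Cn^{40}$. We know of no later improvement of either range of positive $\delta$.

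Here we lower the exponent $40$ to $3/2+o(1)$ for arbitrary $\Gamma$, and to $1/2+o(1)$ when the degrees are bounded. The proof in \cite{KSS} shows that the walk regularly covers whole levels, and that nearby exit edges from its range are almost equally likely. We use neither fact. Instead we maintain a probability measure on the range, which follows the growing tips of the tree of first entrances, and we evaluate its Green potential at the position of the walker. Between first crossings this quantity drifts downwards, and the walk cannot advance by one level without paying a total drift of order $\delta/\Delta$. Since the potential is nonnegative, this loss has to be made up by its jumps at first crossings. We show that, along every trajectory, these jumps add up to at most $\sqrt n$ per level, up to logarithms.

Several ingredients have close relatives elsewhere. Electrical networks were brought to this problem in \cite{KSS}. Bou-Rabee and Peres \cite{BP} also use a supermartingale whose jumps are bounded for every order of discovery, by means of a one-step update formula, the Cauchy--Schwarz inequality and a bound on a sum of resistances. Their potential is an exit time, and their goal is the size of the range. Moving a measure cheaply on a growing tree is the subject of layered graph traversal \cite{BCR,BCC}, and our Proposition~\ref{prop:tree} is an analogue of the $O(\log^2 n)$ bound of Bai, Coester and Cosson \cite{BCC}. For small $\delta$, we add a correction to the martingale of \cite{Sel,Ver}.

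\subsection{Model and results}

Throughout, $\Gamma$ is a connected simple graph with $n\ge2$ vertices and maximal degree $\Delta$. The ORRW with parameter $\delta\ge0$ is the nearest-neighbor process $(X_t)_{t\ge0}$ on $\Z\times\Gamma$, started in $\{0\}\times\Gamma$, with transition probabilities
\[
\bP(X_{t+1}=y\mid\FF_t)=\frac{1+\delta\one\{\{X_t,y\}\in E_t\}}{\sum_{z\sim X_t}\big(1+\delta\one\{\{X_t,z\}\in E_t\}\big)},\qquad y\sim X_t .
\]
Here $\FF_t=\sigma(X_0,\dots,X_t)$, and $E_t$ is the set of unoriented edges crossed in the first $t$ steps. We call the walk \emph{recurrent} if, with probability one, it visits each vertex infinitely often.

Our main result concerns strong reinforcement.

\begin{theorem}\label{thm:large}
There is an absolute constant $C$ such that, for every $\Gamma$, the ORRW on $\Z\times\Gamma$ is recurrent whenever
\[
\delta\ \ge\ C\,\Delta\sqrt n\,(\log n)^2 .
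\]
In particular, $\delta\ge Cn^{3/2}(\log n)^2$ suffices for every $\Gamma$.
\end{theorem}

The second theorem concerns weak reinforcement.

\begin{theorem}\label{thm:small}
There is an absolute constant $c>0$ such that, for every $\Gamma$, the ORRW on $\Z\times\Gamma$ is recurrent whenever
\[
0\ \le\ \delta\ \le\ c\,\Delta^{-1/4}(n\log n)^{-1/2}.
\]
\end{theorem}

\begin{remark}
The statement one would most like to have is recurrence for every $\delta>0$ and every $\Gamma$. We neither prove nor disprove it. For the ladder $\Z\times\{1,\dots,n\}$, the two theorems leave open the interval
\[
c\,(n\log n)^{-1/2}\ <\ \delta\ <\ C\sqrt n\,(\log n)^2 .
\]
\end{remark}

It is also proved in \cite{KSS} that, for $\delta\ge Cn^{40}$, the return times to level $0$ are integrable. Proposition~\ref{prop:moments} extends this to the range of Theorem~\ref{thm:large}, and gives moments up to an order that grows like $\delta/\log\delta$.

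\subsection{Organization of the paper}

Section~\ref{sec:det} contains deterministic estimates on networks, trees and cycles, which do not involve the reinforced walk. In Section~\ref{sec:potential} we construct the potential and bound its jumps. Section~\ref{sec:ruin} turns these bounds into gambler's ruin estimates, one for each regime of $\delta$. The two theorems are deduced in Section~\ref{sec:proofs}, and Section~\ref{sec:moments} deals with return times.

\section{Deterministic estimates on networks and trees}\label{sec:det}

\subsection{Notation}

The \textbf{level} of a vertex $z=(k,\gamma)$ is $\bar z:=k$. An edge is \textbf{vertical} if its endpoints have the same level, and \textbf{horizontal} otherwise. We set
\[
a:=1+\delta,\qquad D:=\Delta+2,\qquad p:=2+\log n ,
\]
so that $D$ is the maximal degree of $\Z\times\Gamma$. The letters $C$ and $c$ denote positive absolute constants, which may change from line to line.

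\subsection{Green potentials}

We use standard facts on electrical networks, for which we refer to \cite{LP}. Consider a finite connected network with conductances $c(x,y)$ and a root $o$, and let $R(u,v)$ denote effective resistance. For a signed measure $\mu$, let $g=\GG\mu$ be the unique function with $g(o)=0$ and
\begin{equation}\label{eq:green}
\sum_y c(x,y)\big(g(x)-g(y)\big)=\mu(x)\qquad\text{for all }x\ne o.
\end{equation}
The kernel $\GG(x,y)$ is symmetric and nonnegative. We call $g$ the \textbf{potential} of $\mu$, and $\sum_x\mu(x)g(x)\ge0$ its \textbf{energy}.

The function $\varphi=\GG(\one_u-\one_v)$ is the voltage of the unit current from $u$ to $v$ that vanishes at $o$. By the maximum principle its values lie in $[\varphi(v),\varphi(u)]$, an interval of length $R(u,v)$ containing $0$. In particular,
\begin{equation}\label{eq:lip}
|\GG(z,u)-\GG(z,v)|\le R(u,v)\qquad\text{for all }z.
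\end{equation}

\begin{lemma}\label{lem:update}
Increase the conductance between two vertices $u,v$ by $s>0$, possibly starting from zero. Let $R=R(u,v)$ be computed before the change. Let $g$ and $g'$ be the potentials of $\mu$ before and after the change, and let $\ell$ be the decrease in energy. Then $\ell\ge0$ and
\begin{equation}\label{eq:up1}
|g'(z)-g(z)|^2\le \ell\,R\min(1,sR)\qquad\text{for all }z.
\end{equation}
If $s=1$, then also
\begin{equation}\label{eq:up2}
|g'(u)-g(v)|^2\le\ell\,(1+R).
\end{equation}
\end{lemma}

\begin{proof}
Put $d=g(u)-g(v)=\sum_x\mu(x)\varphi(x)$. Substituting in \eqref{eq:green} verifies the Sherman--Morrison formula
\[
g'=g-\frac{sd}{1+sR}\,\varphi,\qquad\text{and hence}\qquad \ell=\frac{sd^2}{1+sR}.
\]
Since $|\varphi|\le R$, we get $|g'(z)-g(z)|^2\le\ell\,sR^2/(1+sR)$, which implies \eqref{eq:up1}. If $s=1$, then $g'(u)-g(v)=d\,(1-\varphi(u)/(1+R))$ with $0\le\varphi(u)\le R$. Its square is therefore at most $d^2=\ell(1+R)$.
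\end{proof}

\subsection{A measure on a growing tree}

Let $T$ be a finite tree with root $o$, and let $T^w$ be the subtree formed by $w$ and its descendants. For a signed measure $\nu$ on $T$, put
\[
\|\nu\|:=\sum_{w\ne o}|\nu(T^w)| .
\]
This quantity does not change if the tree is enlarged. Summation by parts shows that if $f(o)=0$, and $f$ varies by at most $1$ along each edge of $T$, then
\begin{equation}\label{eq:transport}
\Big|\sum_v f(v)\nu(v)\Big|\le\|\nu\| .
\end{equation}
The next proposition provides a measure that often sits where the tree is about to grow, and that moves little.

\begin{proposition}\label{prop:tree}
One can assign to each finite rooted tree $T$ a probability measure $\mu_T$ on its vertices so that the following holds. Let $\{o\}=T_0\subset T_1\subset\dots\subset T_K$ be trees, where $T_{i+1}$ is obtained from $T_i$ by attaching a leaf to a vertex $x_i$. Let $H$ be the height of $T_K$, and assume that $K\le nH$. Set
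\[
G:=\sum_{i<K}\mu_{T_i}(x_i),\qquad M:=\sum_{i<K}\|\mu_{T_{i+1}}-\mu_{T_i}\| .
\]
Then $H\le\ee^2G$ and $M\le4\ee^2p^2G$.
\end{proposition}

\begin{proof}
\emph{Step 1: the measure.} Give each vertex a weight $\omega(v)\ge1$. Working from the leaves to the root, define
\[
Z(v):=\omega(v)+\sum_{w\text{ child of }v}\big(V(w)+1/p\big)^p,\qquad V(v):=Z(v)^{1/p}.
\]
By induction,
\begin{equation}\label{eq:height}
V(v)\ge1+\operatorname{height}(T^v)/p .
\end{equation}
For a child $w$ of $v$, put $q(w):=(V(w)+1/p)^p/Z(v)$. Define $m(o):=1$ and $m(w):=m(v)q(w)$, and let $\lambda(v):=m(v)/Z(v)$. Then
\[
m(v)=\omega(v)\lambda(v)+\sum_{w\text{ child of }v}m(w).
\]
So $\omega\lambda$ is a probability measure, and it gives mass $m(v)$ to $T^v$. We let $\mu_T:=\lambda$, computed with $\omega\equiv1$.

Write $[o,v]$ for the path from $o$ to $v$, and $(o,v]$ for this path without $o$. For a child $w$ of $v$ we have $\lambda(w)/\lambda(v)=(1+1/(pV(w)))^p$, so
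\[
\lambda(v)=\frac1{Z(o)}\prod_{w\in(o,v]}\Big(1+\frac1{pV(w)}\Big)^p .
\]
Each $V(w)$ is nondecreasing in the weights. Hence each $\lambda(v)$ is nonincreasing in the weights.

\emph{Step 2: adding one leaf.} Let $\widetilde T$ be obtained by attaching a leaf $y$ to $x\in T$. For the vertices of $T$, this has the same effect on $Z,V,q,m,\lambda$ as raising $\omega(x)$ from $1$ to $1+\kappa$, where $\kappa:=(1+1/p)^p\le\ee$. Therefore
\begin{equation}\label{eq:masses}
\mu_{\widetilde T}(v)\le\mu_T(v)\quad\text{for }v\in T,\qquad\quad\mu_{\widetilde T}(y)\le\ee\,\mu_T(x).
\end{equation}
We raise $\omega(x)$ continuously, and denote derivatives in $\omega(x)$ by a prime. During this operation $\lambda(x)\le\mu_T(x)$. We have $V(x)'=Z(x)^{1/p-1}/p$. Also, $V(v)'=q(w)^{1-1/p}V(w)'$ whenever $w\in(o,x]$ has parent $v$. Multiplying these relations along the path gives
\begin{equation}\label{eq:Vprime}
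V(v)'=\frac1p\Big(\frac{\lambda(x)}{m(v)}\Big)^{1-1/p}\qquad\text{for }v\in[o,x].
\end{equation}
Taking $v=o$, we see that adding the leaf increases $V(o)$ by at most $(\ee/p)\,\mu_T(x)^{1-1/p}$.

We next bound the increase of the masses $m(w)$. For $v\in(o,x]$,
\[
(\log q(v))'=(1-q(v))\,\frac{p\,V(v)'}{V(v)+1/p}\ \ge\ 0 .
\]
The path from $v$ to $x$ has at most $pV(v)$ vertices, by \eqref{eq:height}, and $m(w)\le m(v)$ on this path. Using $m(w)=\prod_{v\in(o,w]}q(v)$ and then \eqref{eq:Vprime}, we obtain
\begin{align*}
\sum_{w\in(o,x]}m(w)'&\le\sum_{v\in(o,x]}(\log q(v))'\,m(v)\,pV(v)\\
&\le p\,\lambda(x)^{1-1/p}\sum_{v\in(o,x]}(1-q(v))\,m(v)^{1/p}.
\end{align*}
Since $1-q\le p(q^{-1/p}-1)$ for $q\in(0,1]$, the term indexed by $v$ in the last sum is at most $p\,(m(u)^{1/p}-m(v)^{1/p})$, where $u$ is the parent of $v$. These bounds telescope, so the sum is at most $p$.

By \eqref{eq:masses}, the mass of the subtree of $w$ can increase only if $w\in(o,y]$. Integrating over $\omega(x)\in[1,1+\kappa]$ and adding the term $w=y$, we find
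\begin{equation}\label{eq:positive}
\sum_{w\ne o}\big((\mu_{\widetilde T}-\mu_T)(\widetilde T^w)\big)_+\ \le\ \ee p^2\mu_T(x)^{1-1/p}+\ee\,\mu_T(x)\ \le\ 2\ee p^2\mu_T(x)^{1-1/p}.
\end{equation}

\emph{Step 3: summation.} We may assume $K\ge1$. Let $\Sigma:=\sum_{i<K}\mu_{T_i}(x_i)^{1-1/p}$. The value of $V(o)$ starts at $1$ and ends at $1+H/p$ or more, so $H\le\ee\Sigma$. For each $w\neq o$, the mass of the subtree of $w$ starts at $0$ and stays nonnegative. Its total decrease is thus at most its total increase, and \eqref{eq:positive} gives $M\le4\ee p^2\Sigma$. Finally, by H\"older's inequality and $K\le nH\le\ee n\Sigma$,
\[
\Sigma\le G^{1-1/p}K^{1/p}\le G^{1-1/p}(\ee n\Sigma)^{1/p}.
\]
Hence $\Sigma\le(\ee n)^{1/(p-1)}G=\ee G$, and both claims follow.
\end{proof}

\subsection{The lengths of the cycles closed by new edges}

We use the Moore bound of Alon, Hoory and Linial \cite{AHL}: a graph with average degree $d\ge2$ and girth at least $2j+1$ has at least $1+d\sum_{i=0}^{j-1}(d-1)^i$ vertices, and so at least $(d-1)^j$ vertices. The following argument is the one used to analyze greedy spanners \cite{ADDJS}.

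\begin{lemma}\label{lem:cycles}
Build a simple graph on $N\ge2$ vertices by adding edges one at a time, starting with none. Let $\rho(e)$ be the graph distance between the endpoints of $e$ just before $e$ is added. For any set $J$ of added edges on which $\rho$ is finite,
\[
\sum_{e\in J}\rho(e)\le C\big(|J|\log N+N(\log N)^2\big).
\]
\end{lemma}

\begin{proof}
Let $j\ge j_0:=\lceil\log N\rceil$ be an integer, and let $k_j$ be the number of edges with $2j\le\rho(e)<\infty$. The edges with $\rho(e)=\infty$ form a spanning forest of the final graph. Together with the $k_j$ edges above, they contain no cycle of length at most $2j$, since the last edge added to such a cycle would have $\rho(e)\le2j-1$.

Joining the components by bridges, we obtain a graph with $N$ vertices, $N-1+k_j$ edges, and girth at least $2j+1$. If $k_j\ge1$, the Moore bound gives $(1+2(k_j-1)/N)^j\le N$. As $N^{1/j}-1\le2(\log N)/j$, it follows that $k_j\le1+N(\log N)/j$. We conclude by using
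\[
\sum_{e\in J}\rho(e)\le2j_0|J|+2\sum_{j=j_0}^Nk_j .\qedhere
\]
\end{proof}

\subsection{Dipoles on the cylinder}

This subsection is needed only for Theorem~\ref{thm:small}. Let $\LL f(z):=\sum_{w\sim z}(f(w)-f(z))$ be the Laplacian of $\Z\times\Gamma$. For an edge $b=\{z,w\}$, write $|\nabla f(b)|:=|f(z)-f(w)|$.

\begin{lemma}\label{lem:dipole}
To each horizontal edge $e=\{x,y\}$, with $\bar y=\bar x+1$, one can associate a function
\[
\varphi_e(z)=\tfrac1n\one\{\bar z>\bar x\}+\psi_e(z),\qquad\psi_e\in\ell^1(\Z\times\Gamma),
\]
in a way that commutes with horizontal translations, so that:
\begin{enumerate}
\item[(i)] $\LL\varphi_e=\one_x-\one_y$;
\item[(ii)] $\varphi_e(x)=\frac12(\frac1n-r_e)$ and $\varphi_e(y)=\frac12(\frac1n+r_e)$, for some $r_e\in(0,1]$;
\item[(iii)] $\sum_b|\nabla\varphi_e(b)|\le\Lambda:=C\sqrt\Delta\log n$, where the sum is over all edges of $\Z\times\Gamma$.
\end{enumerate}
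\end{lemma}

\begin{proof}
Take $x=(0,\gamma)$. Let $P_s$ and $Q_s$ be the laws at time $s$ of the continuous-time walks with rate $1$ per edge on $\Z$ and on $\Gamma$, started at $0$ and at $\gamma$. Define
\[
\psi_e(j,u):=\int_0^\infty F_s(j,u)\,ds,\qquad F_s(j,u):=\big(P_s(j-1)-P_s(j)\big)\big(Q_s(u)-\tfrac1n\big).
\]
The spectral gap of $\Gamma$ is at least $n^{-2}$, so $\|Q_s-\frac1n\|_1\le\min(2,\sqrt n\,\ee^{-s/n^2})$. In particular $\psi_e\in\ell^1$. Since $\partial_sF_s=\LL F_s$, we have $\LL\psi_e=-F_0$, which gives (i).

By symmetry, $\psi_e(x)=-\psi_e(y)$. Moreover $P_s(0)\ge P_s(1)$, $\int_0^\infty(P_s(0)-P_s(1))\,ds=\frac12$ and $0\le Q_s(\gamma)-\frac1n\le1-\frac1n$. So (ii) holds with $r_e=\frac1n+2\psi_e(y)$.

We turn to (iii). The indicator term contributes $1$. Put $s_0:=4n^2\log n$. The times $s\ge s_0$ contribute at most $D\int_{s_0}^\infty\|F_s\|_1\,ds\le2Dn^{-3/2}\le C$. For smaller times we use the following bounds on discrete derivatives on $\Z$:
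\[
\|\nabla P_s\|_1=2P_s(0)\le C(1+s)^{-1/2},\qquad\|\nabla^2P_s\|_1\le\|\nabla P_{s/2}\|_1^2\le C(1+s)^{-1}.
\]
The second shows that horizontal edges contribute at most $C\log(1+s_0)\le C\log n$.

For vertical edges we use a standard entropy argument. With sums over the edges $\{u,v\}$ of $\Gamma$, the Cauchy--Schwarz inequality gives
\[
\Big(\sum|Q_s(u)-Q_s(v)|\Big)^2\le\Delta\sum\frac{(Q_s(u)-Q_s(v))^2}{Q_s(u)+Q_s(v)}\le\Delta I_s,
\]
where $I_s:=\sum(Q_s(u)-Q_s(v))\log(Q_s(u)/Q_s(v))$. This is the time derivative of the entropy of $Q_s$, so $\int_0^\infty I_s\,ds=\log n$. Vertical edges therefore contribute at most
\[
C\int_0^{s_0}(1+s)^{-1/2}\sqrt{\Delta I_s}\,ds\le C\sqrt{\log(1+s_0)}\sqrt{\Delta\log n}\le C\sqrt\Delta\log n .\qedhere
\]
\end{proof}

\section{A potential on the range}\label{sec:potential}

In this section we assume that $a\ge D\sqrt n$. Everything here is deterministic and holds for every nearest-neighbor trajectory started at level $0$.

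Let $\HH$ be the graph obtained from $\Z\times\Gamma$ by merging all vertices of level at most $0$ into one vertex $o$ and deleting loops. We give $o$ level $0$, and regard $X$ as a path in $\HH$ that may pause at $o$. Let $A_t$ be the connected subgraph of $\HH$ formed by $o$ and the edges crossed up to time $t$, with unit conductances. Let $T_t\subset A_t$ be the tree of the edges through which vertices were first reached, and let $h_t$ be the largest level visited.

The tree $T_t$ has height at least $h_t$, and at most $nh_t$ vertices other than $o$. So Proposition~\ref{prop:tree} applies at every time. With
\[
\mu_t:=\mu_{T_t},\qquad G_t:=\sum_{s<t}\mu_s(X_s)\one\{X_{s+1}\notin A_s\},\qquad M_t:=\sum_{s<t}\|\mu_{s+1}-\mu_s\|,
\]
it gives
\begin{equation}\label{eq:GM}
h_t\le\ee^2G_t,\qquad M_t\le4\ee^2p^2G_t .
\end{equation}

We compute the potential of $\mu_t$ in a network slightly larger than $A_t$. Set
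\[
W:=\lceil12a^2Dn^2\rceil .
\]
The levels $W,2W,3W,\dots$ and their vertical edges are called \textbf{marked}. An edge of $\HH$ not yet crossed at time $t$ is \textbf{active} if it is marked, or if its endpoints are in $A_t$ and at effective resistance at most $1$ in $A_t$. By Rayleigh monotonicity, an active edge stays active until it is crossed. The marked edges will prevent very long cycles from being closed. The other active edges will prevent us from paying for each of the many short cycles in a dense graph.

Give conductance $1$ to the crossed edges and $1/a$ to the active edges, and let $\NN_t$ be the component of $o$ in the resulting network. Its vertices are those of $A_t$ and those of the marked levels met by $A_t$. Let $g_t$ be the potential of $\mu_t$ in $\NN_t$. Define
\[
\xi_t:=\begin{cases}g_t(X_{t+1})-g_t(X_t)&\text{if }\{X_t,X_{t+1}\}\text{ is an edge of }\NN_t,\\0&\text{otherwise,}\end{cases}
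\]
and define the \textbf{jump} at step $t$ by
\[
\beta_t:=g_{t+1}(X_{t+1})-g_t(X_t)-\xi_t .
\]
The jump is zero unless a new edge of $\HH$ is crossed. The main result of this section is the following.

\begin{proposition}\label{prop:jumps}
There is an absolute constant $C_0\ge1$ such that, for every trajectory and every $t$,
\[
g_t(X_t)+\sum_{s<t}|\beta_s|\ \le\ C_0\,p\sqrt n\,(\log a)\,(G_t+W).
\]
\end{proposition}

Suppose that at step $s$ the walk crosses a new edge $e$ of $\HH$, from $x$ to $y$. We pass from $(\NN_s,\mu_s)$ to $(\NN_{s+1},\mu_{s+1})$ by the operations below, and we split $\beta_s$ accordingly. For each operation, $g$ and $g'$ are the potentials before and after it. If it changes the conductance of an edge, $R$ is the effective resistance between the endpoints of that edge just before the change. To some operations we assign a \textbf{cost}.

First, give $e$ conductance $1$. There are three cases.
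\begin{itemize}
\item[(a1)] The edge $e$ is active. The contribution to $\beta_s$ is $g'(y)-g(y)$, and the cost is $R$.
\item[(a2)] The edge $e$ is not active, and $y\in\NN_s$. The contribution is $g'(y)-g(x)$, and the cost is $1+R$.
\item[(a3)] We have $y\notin\NN_s$. Then $e$ is a bridge attaching $y$ to the network, together with its level if that level is marked. The potential extends to the new part by the constant $g(x)$. The contribution $g'(y)-g(x)$ is zero, and the energy is unchanged.
\end{itemize}
Then do the following.
\begin{itemize}
\item[(b)] Give conductance $1/a$ to the edges that have just become active, one at a time. For each, the contribution is $g'(y)-g(y)$, and the cost is $R^2/a$.
\item[(c)] Replace $\mu_s$ by $\mu_{s+1}$. The contribution is $g'(y)-g(y)$.
\end{itemize}
Let $S_t$ be the total cost of the operations performed in the first $t$ steps.

\begin{lemma}\label{lem:cost}
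For every trajectory and every $t$, we have $S_t\le Cn(h_t+W)(\log a)^2$.
\end{lemma}

\begin{proof}
Write $h=h_t$. At most $Dnh$ edges of $\HH$ have both endpoints at level $h$ or below.

\emph{Operations of type (b).} Each edge is involved at most once. It has $R\le1$ by Rayleigh monotonicity, because the current network contains $A_{s+1}$. The total cost is at most $Dnh/a\le nh$.

\emph{Operations of type (a1).} A marked edge has $R\le a$, and at most $Dnh/W$ of them are crossed. Their total cost is at most $nh$.

For the other edges we count spanning trees. By Kirchhoff's formula, adding to $A_s$ an edge between two of its vertices $x,y$ multiplies the number of spanning trees by $1+R_{A_s}(x,y)$. Adding a leaf does not change this number. The graph $A_t$ has at most $D^{nh}$ spanning trees, since a spanning tree is determined by the parent of each vertex other than $o$. Hence
\begin{equation}\label{eq:trees}
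\sum\log_2\big(1+R_{A_s}(x,y)\big)\le nh\log_2D,
\end{equation}
where the sum is over the steps $s<t$ at which a new edge $\{x,y\}$ is crossed with $y\in A_s$. An unmarked active edge has $R\le R_{A_s}(x,y)\le1$, and so $R\le\log_2(1+R_{A_s}(x,y))$. These edges cost at most $nh\log_2D$ in total.

\emph{Operations of type (a2).} Let $J$ be the set of edges involved. None of them is marked. For each, either $y$ is a new vertex or $R_{A_s}(x,y)>1$. So \eqref{eq:trees} gives
\begin{equation}\label{eq:J}
|J|\le nh(1+\log_2D).
\end{equation}
It remains to bound the sum of the resistances $R$ over $J$.

For $j\ge0$, call the subgraph of $\HH$ induced by the levels $jW,\dots,(j+1)W$ a \textbf{block}. Each unmarked edge lies in exactly one block, and at most $h/W+1$ blocks contain crossed edges. In each block, first add all its marked edges, and then add its unmarked edges in the order in which they are crossed. Let $\rho(e)$ be the distance defined in Lemma~\ref{lem:cycles} for this procedure.

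Let $e=\{x,y\}\in J$. Just before $e$ is crossed, $x$ and $y$ are joined by a path of crossed or marked edges. Any portion of this path outside the block of $e$ starts and ends in the same marked level. As $\Gamma$ is connected, we can replace that portion by a path inside this level. Hence $\rho(e)<\infty$.

Take a path of length $\rho(e)$ realizing this distance. It has fewer than $2n$ marked edges, each of resistance at most $a$, and its other edges have resistance $1$. Therefore $R\le\rho(e)+2an$, and $R\le\rho(e)$ if the path has no marked edge. It follows that $R\le3\rho(e)$, except possibly when $\rho(e)<an$ and the path has a marked edge.

In the exceptional case $R\le3an$, and $e$ lies within $an$ levels of a marked level. A block has at most $4aDn^2$ such edges. They contribute at most $12a^2Dn^3\le nW$ per block.

A block has at most $n(W+1)$ vertices, and $\log(n(W+1))\le C\log a$ because $a\ge D\sqrt n$. Applying Lemma~\ref{lem:cycles} in each block, we obtain
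\[
\sum_{e\in J}(1+R)\le C|J|\log a+C\Big(\frac hW+1\Big)nW(\log a)^2 .
\]
The lemma follows from \eqref{eq:J} and $D\le a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:jumps}]
The edges of $T_s$ have conductance $1$ in $\NN_s$. By \eqref{eq:lip}, for every $z$, the function $\GG(z,\cdot)$ of this network varies by at most $1$ along each edge of $T_s$. We draw two consequences from \eqref{eq:transport}. First, since $\|\mu_0\|=0$,
\[
g_t(X_t)\le\|\mu_t\|\le M_t .
\]
Second, an operation of type (c) changes the potential at each vertex by at most $\|\mu_{s+1}-\mu_s\|$. These operations thus contribute at most $M_t$ to $\sum_{s<t}|\beta_s|$. Such an operation changes the energy by $\sum_z(\mu_{s+1}(z)+\mu_s(z))(g'(z)-g(z))$, which is at most $2\|\mu_{s+1}-\mu_s\|$.

The energy starts at $0$, stays nonnegative, and can increase only in operations of type (c). So the energy losses $\ell$ in the operations of types (a1), (a2) and (b) add up to at most $2M_t$. By Lemma~\ref{lem:update}, the contribution of each of these operations is at most $(\ell\cdot\text{cost})^{1/2}$ in absolute value. The Cauchy--Schwarz inequality now gives
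\begin{equation}\label{eq:CS}
g_t(X_t)+\sum_{s<t}|\beta_s|\le2M_t+\sqrt{2M_tS_t}.
\end{equation}
By \eqref{eq:GM} and Lemma~\ref{lem:cost}, the right-hand side is at most $C(p^2+p\sqrt n\log a)(G_t+W)$. This proves the proposition, because $p\le C\sqrt n$ and $\log a\ge1$.
\end{proof}

\begin{remark}
The factor $\sqrt n$ in Theorem~\ref{thm:large} comes from \eqref{eq:CS}. Up to logarithms, the energy available per level is of order one, and it may be spent in $n$ separate operations.
\end{remark}

\section{Gambler's ruin estimates}\label{sec:ruin}

From now on $X$ is the ORRW. At each step, every edge at the current position is chosen with conditional probability at least $1/(aD)$. In particular, the walk almost surely does not stay in a finite set forever.

\subsection{Strong reinforcement}

Assume that $a\ge D\sqrt n$, and keep the notation of Section~\ref{sec:potential}. Set
\begin{equation}\label{eq:eta}
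\eta:=\frac{C_0Dp\sqrt n\log a}{a},\qquad Y_t:=G_t+W,\qquad U_t:=Y_t+\frac Da\Big(g_t(X_t)-\sum_{s<t}\beta_s\Big).
\end{equation}
The process $Y$ is nondecreasing, with increments at most $1$. Proposition~\ref{prop:jumps} and $g_t\ge0$ give
\begin{equation}\label{eq:UY}
(1-\eta)Y_t\le U_t\le(1+\eta)Y_t .
\end{equation}

\begin{lemma}\label{lem:super}
On the event $\{\bar X_t>0\}$, we have $\E[U_{t+1}-U_t\mid\FF_t]\le0$.
\end{lemma}

\begin{proof}
By the definition of $\beta_t$,
\[
U_{t+1}-U_t=G_{t+1}-G_t+\frac Da\,\xi_t .
\]
Let $x=X_t$. Normalize the weights of the ORRW to be $1$ on crossed edges and $1/a$ on the others, and let $\pi$ be their sum at $x$. On the edges of $\NN_t$ these weights equal the conductances. So \eqref{eq:green} gives $\E[\xi_t\mid\FF_t]=-\mu_t(x)/\pi$. The probability of stepping to a new vertex is at most $D/(a\pi)$, so $\E[G_{t+1}-G_t\mid\FF_t]\le D\mu_t(x)/(a\pi)$. Combining the two proves the claim.
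\end{proof}

\begin{proposition}\label{prop:ruin}
Assume that $a\ge D\sqrt n$ and $\eta\le1/2$, and put $\alpha:=1/(13\eta)$. Let $\sigma$ be an almost surely finite stopping time, and let $\tau:=\inf\{t\ge\sigma:\bar X_t\le0\}$. Then $\tau$ is almost surely finite, and
\[
\bP(Y_\tau\ge xY_\sigma\mid\FF_\sigma)\le2x^{-\alpha}\qquad\text{for all }x\ge1 .
\]
\end{proposition}

\begin{proof}
Let $\sigma_0:=\sigma$ and $\sigma_{k+1}:=\inf\{t\ge\sigma_k:Y_t\ge(1+8\eta)Y_{\sigma_k}\}$. We work on the event that $\sigma_k$ is finite and $\sigma_k\le\tau$, and put $\zeta:=\sigma_{k+1}\wedge\tau$. Before time $\zeta$ the process $Y$ is bounded, and hence so is $h_t$, by \eqref{eq:GM}. The walk is thus confined to a finite set between $\sigma_k$ and $\zeta$, so $\zeta$ is almost surely finite.

Between these two times $U$ is a nonnegative supermartingale, by Lemma~\ref{lem:super} and \eqref{eq:UY}. Optional stopping gives
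\[
(1-\eta)\,\E[Y_\zeta\mid\FF_{\sigma_k}]\le(1+\eta)\,Y_{\sigma_k}.
\]
Markov's inequality, applied to $Y_\zeta-Y_{\sigma_k}\ge0$, then yields
\[
\bP(\zeta=\sigma_{k+1}\mid\FF_{\sigma_k})\le\frac{2\eta}{(1-\eta)\,8\eta}\le\frac12 .
\]
By induction, $\bP(\sigma_k<\infty,\ \sigma_k\le\tau\mid\FF_\sigma)\le2^{-k}$. Almost surely there is therefore a last $k$ for which this event occurs, and for this $k$ we have $\tau=\zeta<\infty$.

Since $\eta Y_t\ge\eta W\ge1$ and the increments of $Y$ are at most $1$, we have $Y_{\sigma_{k+1}}\le(1+9\eta)Y_{\sigma_k}$. Consequently, $Y_\tau\ge(1+9\eta)^kY_\sigma$ implies $\sigma_k\le\tau$, and has conditional probability at most $2^{-k}$. The result follows because $\log2/\log(1+9\eta)\ge\alpha$.
\end{proof}

\subsection{Weak reinforcement}

The martingale of \cite{Sel,Ver} adds $\pm\delta$ to $\bar X_t$ at the first crossing of each horizontal edge, which can amount to $\delta n$ per level. We cancel these terms by placing a dipole on every uncrossed horizontal edge. What remains is of order $\delta^2$.

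\begin{proposition}\label{prop:weak}
Let $\Lambda$ be as in Lemma~\ref{lem:dipole}, and assume that $\delta^2n\Lambda\le1/4$. For every $t_0\ge0$, on the event $\{\bar X_{t_0}>0\}$,
\[
\bP(\bar X_t>0\text{ for all }t\ge t_0\mid\FF_{t_0})\le\frac12 .
\]
\end{proposition}

\begin{proof}
Let $\UU_t$ be the set of horizontal edges that have both endpoints at nonnegative levels and are not in $E_t$. With the notation of Lemma~\ref{lem:dipole}, set
\[
u_e:=\frac{\delta}{a-r_e/2}\in[0,2\delta],\qquad\Psi_t:=\sum_{e\in\UU_t}u_e\varphi_e,\qquad f_t(z):=\bar z+\Psi_t(z).
\]
By translation invariance, $K:=\sup_z\sum_e|\psi_e(z)|$ is finite. So the series defining $\Psi_t$ converges absolutely, and
\begin{equation}\label{eq:Psi}
-2\delta K\le\Psi_t(z)\le2\delta(\bar z+K)\qquad\text{whenever }\bar z\ge0 .
\end{equation}
For $t\ge t_0$, define
\[
\Theta_t:=\delta\sum_{s=t_0}^{t-1}\big(\Psi_s(X_{s+1})-\Psi_s(X_s)\big)\one\{\{X_s,X_{s+1}\}\notin E_s\},\qquad\Phi_t:=f_t(X_t)+\Theta_t .
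\]

We claim that $\Phi$ has nonpositive drift at positive levels. Let $X_t=z$ with $\bar z>0$. Consider a step along $e=\{z,w\}$, and put $\epsilon_e:=\bar w-\bar z$. If $e\in E_t$, the step has weight $a$, and the increment of $\Phi$ is $f_t(w)-f_t(z)$. Otherwise the step has weight $1$, and the increment is
\[
a\big(f_t(w)-f_t(z)\big)-\one\{e\in\UU_t\}\big(\delta\epsilon_e+u_e\varphi_e(w)\big).
\]
By Lemma~\ref{lem:dipole}, $\LL f_t(z)=\sum_{e\in\UU_t,\,e\ni z}u_e\epsilon_e$, and $\varphi_e(w)=\frac12(\frac1n+\epsilon_er_e)$ for horizontal $e$. The weighted sum of the increments is therefore
\[
\sum_{e\in\UU_t,\,e\ni z}\Big(\epsilon_e\big(u_e(a-r_e/2)-\delta\big)-\frac{u_e}{2n}\Big)=-\sum_{e\in\UU_t,\,e\ni z}\frac{u_e}{2n}\le0,
\]
which proves the claim.

Let $N>\bar X_{t_0}$ be an integer, and let $\zeta$ be the first time after $t_0$ at level $0$ or $N$. Fix a level $j$, and let $b$ range over the edges whose lower level is $j$. Translation invariance and Lemma~\ref{lem:dipole}(iii) give $\sum_b\sum_e|\nabla\varphi_e(b)|\le n\Lambda$, where $e$ ranges over all horizontal edges. Each edge contributes to $\Theta$ at most once, and up to time $\zeta$ only $j=0,\dots,N-1$ occur. Hence
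\[
|\Theta_t|\le2\delta^2n\Lambda N\le N/2\qquad\text{for }t_0\le t\le\zeta .
\]
Together with \eqref{eq:Psi}, this shows that the stopped supermartingale $\Phi_{t\wedge\zeta}$ is bounded, and that
\[
\Phi_{t_0}\ge\E[\Phi_\zeta\mid\FF_{t_0}]\ge N\,\bP(\bar X_\zeta=N\mid\FF_{t_0})-2\delta K-N/2 .
\]
Since $\zeta$ is almost surely finite, a walk that never returns to level $0$ has $\bar X_\zeta=N$. Divide by $N$ and let $N\to\infty$.
\end{proof}

\section{Proofs of Theorems \ref{thm:large} and \ref{thm:small}}\label{sec:proofs}

It suffices to show that level $0$ is almost surely visited infinitely often. Indeed, after each such visit, any given vertex is reached within a fixed number of steps with conditional probability bounded away from zero. Recurrence then follows from the conditional Borel--Cantelli lemma.

\begin{proof}[\bf Proof of Theorem \ref{thm:large}]
Let $\delta\ge a_0:=C_1\Delta\sqrt n(\log n)^2$, with $C_1$ large. We have $D\le3\Delta$ and $p\le4\log n$, and in particular $a\ge D\sqrt n$. Also $\log a_0\le C\log C_1\log n$. The function $(\log x)/x$ is decreasing for $x\ge\ee$, so \eqref{eq:eta} gives
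\begin{equation}\label{eq:etasmall}
\eta\le\frac{12C_0\Delta\sqrt n\log n\log a_0}{a_0}\le\frac{C\log C_1}{C_1}.
\end{equation}
Choose $C_1$ so that the right-hand side is at most $1/2$. Proposition~\ref{prop:ruin}, applied at each deterministic time, shows that almost surely $\bar X_t\le0$ for infinitely many $t$. By reflection, the same is true of $\bar X_t\ge0$. The level changes by at most one at each step, so level $0$ is visited infinitely often.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:small}]
If $c$ is small enough, the hypothesis implies $\delta^2n\Lambda\le1/4$. Let $\Omega_k$ be the event that level $0$ is not visited at any time $t\ge k$. By Proposition~\ref{prop:weak} and its reflection, $\bP(\Omega_k\mid\FF_t)\le1/2$ for all $t\ge k$. By L\'evy's zero--one law, this conditional probability converges almost surely to $\one_{\Omega_k}$. Hence $\bP(\Omega_k)=0$ for every $k$.
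\end{proof}

\section{Moments of the return times}\label{sec:moments}

Let $\tau_0:=0$ and $\tau_{i+1}:=\inf\{t>\tau_i:\bar X_t=0\}$.

\begin{proposition}\label{prop:moments}
There are absolute constants $C,c>0$ such that, if $\delta\ge C\Delta\sqrt n(\log n)^2$, then $\E[\tau_i^{\,r}]<\infty$ for every $i\ge1$, where
\[
r:=\max\Big(1,\ \frac{c\,\delta}{\Delta\sqrt n\,\log n\,\log\delta}\Big).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:etasmall} and \eqref{eq:eta}, we can choose $C$ and $c$ so that Proposition~\ref{prop:ruin} applies and $r\le\alpha/16$. It is therefore enough to show that $\bP(\tau_i>t)=O(t^{-\alpha/8})$.

Apply Proposition~\ref{prop:ruin} with $\sigma=\tau_i+1$. We have $Y_\sigma\le2Y_{\tau_i}$, and $Y$ is constant during an excursion through the negative levels. Hence
\[
\bP(Y_{\tau_{i+1}}\ge2xY_{\tau_i}\mid\FF_{\tau_i})\le2x^{-\alpha}\qquad\text{for }x\ge1 .
\]
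By induction, each $Y_{\tau_i}$ has a finite moment of order $\alpha/2$. By \eqref{eq:GM} and reflection, so does $h^*_i:=\max_{t\le\tau_i}|\bar X_t|$.

For $N\ge1$, let $\zeta_N$ be the first time at which $|\bar X_t|>N$. Between two first crossings, the ORRW is a random walk on a fixed network with conductances in $[1,a]$. Up to time $\zeta_N$ it uses a part of this network that has $O(N)$ edges and diameter $O(N)$, with constants depending on $\Gamma$ and $\delta$. By the commute-time identity, from any history, the expected time until either a new edge is crossed or $\zeta_N$ occurs is $O(N^2)$.

There are $O(N)$ edges to cross. So, from any history, the expected time remaining until $\zeta_N$ is at most $K'N^3$, for an integer $K'=K'(\Gamma,\delta)$. Applying Markov's inequality on successive intervals of length $2K'N^3$ gives $\bP(\zeta_N>t)\le2^{-\lfloor t/(2K'N^3)\rfloor}$. With $N=\lceil t^{1/4}\rceil$, we conclude that
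\[
\bP(\tau_i>t)\le\bP(h_i^*>N)+\bP(\zeta_N>t)=O(t^{-\alpha/8}).\qedhere
\]
\end{proof}

\end{document}
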